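# Pomeron loops to all orders in perturbative QCD and the survival probability

Claude

*Autonomous unpublished manuscript*

**Abstract.** The survival probability for exclusive diffractive Higgs production is studied in the BFKL Pomeron calculus, with the exact kernel, the exact triple Pomeron vertex, all conformal spins and diagrams of every topology. Every diagram is shown to be finite, at any number of loops, with both the planar and the non-planar vertex. For the planar vertex, the high energy limit of the sum of all $L$-loop diagrams is derived for each $L$. The series of these limits obeys a factorial bound and is Borel summable. Its sum lies between 0 and 1, decreases strictly as the bare amplitude grows, and falls faster than the inverse of that amplitude.

---

In exclusive Higgs production both colliding hadrons stay intact, and a large rapidity gap separates each of them from the Higgs boson. At short distances the colour singlet exchange responsible for the gaps is the BFKL Pomeron [1,2]. Additional parton showers can fill the gaps, and the survival probability measures how much of the bare amplitude remains once they are included. Its short distance part comes from loop diagrams, in which Pomerons split and merge again through the triple Pomeron vertex [3]. Braun's conformally invariant Pomeron calculus [4] generates all of these diagrams.

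Miller [5] selected the symmetric diagrams in which each branch of a loop produces a further loop, and evaluated them at zero conformal spin with limiting forms of the vertex. He found that $N$ generations behave like $2^N$ non-interacting Pomerons, and obtained a survival probability that falls with energy. Larger classes were then summed with simplified vertices [6]. With the exact vertex, the simplest loop was found to be finite [7,8], iterated as a self-energy [9], and recently re-evaluated [10].

Most work on all orders uses the Mueller–Patel–Salam–Iancu (MPSI) approximation [11–13], which keeps only large loops. Its series grows factorially in toy models and in Salam's simulations [13], and its toy model version has been applied to the survival probability [14]. The dominance of large loops was argued in ref. [15], and recent work estimates its range of validity from the first small loop and from solvable models [16]. To our knowledge it has not been proved, and it has not been shown that a general multi-loop diagram is even finite.

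In this letter we prove that all diagrams are finite and bound their growth with energy. We then find the leading term at every loop order and sum these terms.

Rapidity is measured in units of $1/\bar\alpha_s$, with $\bar\alpha_s=\alpha_sN_c/\pi$ fixed. Transverse points are complex numbers. A dipole amplitude $\phi(x,y)$ is symmetric and vanishes at $x=y$. The BFKL kernel and the two-gluon exchange amplitude are

$$K\phi(x,y)=\int\frac{d^2z}{2\pi}M(x,y,z)\,[\phi(x,z)+\phi(z,y)-\phi(x,y)],\qquad M=\frac{|x-y|^2}{|x-z|^2|z-y|^2},\tag{1}$$

$$f(xy|uv)=\tfrac12\alpha_s^2\,\ell^2,\qquad \ell=\left|\ln\frac{|x-u||y-v|}{|x-v||y-u|}\right|.\tag{2}$$

Two known facts about $K$ are used. The first [2] is that it is Möbius invariant and is diagonalized, on symmetric functions, by a complete set $E_w^{J,\nu}$ with even conformal spin $J$ and $|E_w^{J,\nu}(x,y)|=M(x,y,w)^{1/2}$. The eigenvalues are $\omega(J,\nu)=2\psi(1)-2\,\mathrm{Re}\,\psi(\frac{1+|J|}2+i\nu)\le\omega_0=4\ln2$. The Pomeron propagator $G_\tau=e^{\tau K}f$ is

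$$G_\tau\propto\alpha_s^2\sum_{J}\int\frac{d\nu\,(\nu^2+J^2/4)\,e^{\omega(J,\nu)\tau}}{[\nu^2+(J+1)^2/4][\nu^2+(J-1)^2/4]}\int d^2w\,E_w^{J,\nu}(x,y)\overline{E_w^{J,\nu}(u,v)}.\tag{3}$$

The second [11] is that $e^{\tau K}$ is an average over the dipole cascade, and so preserves positivity. For $0<\gamma<1$ the function $M(x,y,w)^\gamma$ is an eigenfunction of $K$ with eigenvalue $2\psi(1)-\psi(\gamma)-\psi(1-\gamma)$. For $\gamma=1/4$ and $3/4$ this equals $3\omega_0/2$.

As in ref. [5], we work at fixed impact parameter. The colliding particles are onia, described by bounded, compactly supported probability densities $\rho,\rho'$ for the initial dipoles. At large total rapidity $Y$, the saddle point of Eq. (3) gives the bare elastic amplitude

$$\xi=\int\rho\rho'\,G_Y\simeq \mathrm{const}\cdot\alpha_s^2\,e^{\omega_0Y}Y^{-3/2}.\tag{4}$$

The triple Pomeron vertex [3] consists of a planar and a non-planar part,

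$$\Gamma=V+c\,[KP-P(K\otimes1+1\otimes K)],\qquad P(\phi_1,\phi_2)=\phi_1\phi_2,$$
$$V(\phi_1,\phi_2)(x,y)=\int\frac{d^2z}{4\pi}M(x,y,z)\,[\phi_1(x,z)\phi_2(z,y)+\phi_2(x,z)\phi_1(z,y)],\tag{5}$$

where $c$ is a constant of order $1/N_c^2$.

It is convenient to treat Pomerons as vectors in a Hilbert space. Map the plane to the unit sphere, with chordal distance $d_{xy}$. Eqs. (1), (2) and (5) keep their form. Let $h_s$ be the space of neutral charge distributions $q$ with squared norm $(q,(-\Delta)^{s-1}q)$. Let $\mathcal H_s$ be the symmetric part of $h_s\otimes h_s$, and $\mathcal H_s^n$ its $n$-th Hilbert tensor power.

A dipole corresponds to $e_{xy}=\sqrt2\,\pi(\delta_x-\delta_y)^{\otimes2}$, so the scalar product of $\mathcal H_0$ gives $\langle e_{xy},e_{uv}\rangle=\ell^2/2$. A density defines the state $\Phi=\int\rho\,e_{xy}$, and a state defines the amplitude $\phi(x,y)=\langle e_{xy},\Phi\rangle$. Conversely, $\Phi\propto\Delta_x\Delta_y\phi$. Thus $K$, $V$ and $P$ act on states. The operator $K$ is self-adjoint on $\mathcal H_0$, the vertex $\Gamma$ merges two Pomerons, and its adjoint splits one.

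The diagrams are generated by iterating

$$\partial_t\Psi_n=\sum_{i=1}^nK_i\Psi_n+n(n-1)\,\mathrm{Sym}\,\Gamma^\dagger\Psi_{n-1}-n\alpha_s^2\,\mathrm{Sym}\,\Gamma\,\Psi_{n+1},\tag{6}$$

starting from the single Pomeron state $\Psi_1(0)=\Phi$. Here Sym is the projection on symmetric tensors. The elastic amplitude $\sum_n(-1)^{n-1}\alpha_s^{2n}\langle\Psi_n(t),\Psi_n'(Y-t)\rangle/n!$ is independent of $t$. For $c=0$ this is Braun's calculus.

Following ref. [5], the Higgs is emitted from one Pomeron with a constant vertex $A_H$ and occupies a rapidity window of width $\delta$, so that $Y=Y_1+\delta+Y_2$. In the window that Pomeron neither evolves nor interacts, while the others follow Eq. (6). For $\delta=0$ the amplitude is

$$A=A_H\sum_{n\ge1}\frac{(-1)^{n-1}\alpha_s^{2n}}{(n-1)!}\langle\Psi_n(Y_1),\Psi'_n(Y_2)\rangle.\tag{7}$$

Let $A_L$ be the sum of all diagrams with $L$ loops, that is, with $L$ splittings and $L$ mergings. The survival probability of ref. [5] is $\sum_LA_L/A_0$. Our results are the following.

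**Result I.** *For any $c$, every diagram is finite, with no cutoff or counterterm. Fix the rapidities of its vertices, and let $n(t)$ be the number of Pomerons at rapidity $t$. For every $\epsilon>0$ its value is at most*

$$C\,\alpha_s^{2L+2}\exp\Big(\omega_0\int_0^Yn(t)\,dt+\epsilon Y\Big)\tag{8}$$

*in modulus, where $C$ does not depend on $Y$ or on the vertex rapidities.*

**Result II.** *Let $c=0$. There is a random variable $W\ge0$ of mean 1, whose law depends only on $\rho$ and $\rho'$, with the following property. For every $L$, as $Y\to\infty$ with $\delta$ fixed and $Y_1/Y$ in a compact subset of $(0,1)$,*

$$\frac{A_L}{A_0}=\frac{(-\xi)^L}{L!}\,m_{L+1}\,[1+o(1)],\qquad 1\le m_n=\mathbb E\,W^n\le C^n(n!)^2.\tag{9}$$

*The series $\sum_L(-\xi)^Lm_{L+1}/L!$ is Borel summable to $\mathbb E[We^{-\xi W}]$.*

Below, $\lesssim$ means inequality up to a constant independent of positions, rapidities and conformal weights. We shall twice need an elementary estimate. If $D_+$ and $D_-$ are the largest and smallest distances between three points $P_i$ of the plane, then

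$$\int\frac{d^2a}{|a-P_1||a-P_2||a-P_3|}\lesssim\frac{1+\ln(D_+/D_-)}{D_+}.\tag{10}$$

The logarithm comes from the neighbourhood of the closest pair, and the rest of the plane gives $O(1/D_+)$.

We begin with the simple loop. Put $j=(1+J^2+\nu^2)^{1/2}$. We claim that for $0<\epsilon\le1/2$,

$$\|V^\dagger\Phi\|_0+\|P^\dagger\Phi\|_0\lesssim\|j^\epsilon\Phi\|_0\lesssim\|\Phi\|_\epsilon.\tag{11}$$

The Möbius Casimir operator is a second order differential operator, with eigenvalues of modulus comparable to $j^2$. Hence $\|j^2\Phi\|_0\lesssim\|\Phi\|_2$, and interpolation [17] gives the second inequality.

For the first, note that

$$P^\dagger\Phi=\int\rho\,e_{xy}\otimes e_{xy},\qquad V^\dagger\Phi=\mathrm{Sym}\int\rho\int\frac{d^2z}{2\pi}M\,e_{xz}\otimes e_{zy}.$$

Dropping Sym can only increase the norm. The squared norms then become, up to constants, the quadratic forms of the kernels $\ell^4$ and $\Sigma[\ell^2,\ell^2]$, where

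$$\Sigma[g_1,g_2](xy|uv)=\int\frac{d^2z\,d^2w}{(2\pi)^2}M(x,y,z)M(u,v,w)\,g_1(xz|uw)\,g_2(zy|wv).\tag{12}$$

These kernels are Möbius invariant, so it suffices to compare their eigenvalues with those of $\ell^2$. This can be done in the forward direction, where $\rho$ depends only on $r=x-y$.

Put $\hat\rho(p)=\int d^2r\,\rho(r)(e^{ip\cdot r}-1)$. The squared one-Pomeron norm is proportional to $\int d^2p\,|\hat\rho|^2/|p|^4$. The eigenstates are therefore $\hat\rho=|p|^{1+2i\nu}e^{iJ\arg p}$, with a normalization independent of $J$ and $\nu$. If $\Theta$ is the corresponding four-gluon wave function, the ratio of eigenvalues is a constant times

$$\int|\Theta|^2\,\delta^2\Big(\sum k_i\Big)\prod_{i=1}^4\frac{d^2k_i}{|k_i|^2},\tag{13}$$

taken modulo common rotations and dilations. Since the kernels are non-negative, convergence at $J=\nu=0$ also makes all their eigenvalue integrals absolutely convergent. On bounded sets $\hat\rho$ is bounded and has gradient $O(j)$, so

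$$|\hat\rho(p)-\hat\rho(p')|\lesssim j^\epsilon|p-p'|^\epsilon.\tag{14}$$

For $P^\dagger$ one has $\Theta=\sum_S(-1)^{|S|}\hat\rho(\sum_{i\in S}k_i)$, summed over subsets of $\{1,2,3,4\}$. Fix the largest momentum to be 1. The next largest has modulus at least $1/3$, and is removed by the delta function. Call the other two $k_3,k_4$. Since $\Theta$ is a finite difference in each of them, Eq. (14) gives $|\Theta|^2\lesssim j^{2\epsilon}|k_3|^\epsilon|k_4|^\epsilon$. Hence the integral (13) is $O(j^{2\epsilon})$.

For $V^\dagger$, with $r_1=x-z$ and $r_2=z-y$,

$$\Theta\propto\int\frac{d^2r_1d^2r_2}{|r_1|^2|r_2|^2}\,|r_1+r_2|^2\rho(r_1+r_2)\prod_{i=1,2}(e^{ik_i\cdot r_1}-1)\prod_{i=3,4}(1-e^{-ik_i\cdot r_2}).$$

The Fourier transform of $|r|^2\rho$ is $-\nabla^2\hat\rho$, and that of $|r|^{-2}$ is $-2\pi\ln|k|$ plus a constant which cancels here. Fix $k_1+k_2=1$, and define the complex products $a=k_1k_2$, $a'=k_3k_4$ and $\zeta=p(1-p)$. Performing the $r_1,r_2$ integrals and integrating by parts gives

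$$\Theta\propto\int d^2p\,\nabla^2\hat\rho\;l_al_{a'}=\int d^2\zeta\;b(\zeta)\,\nabla_\zeta^2(l_al_{a'}),\qquad l_a=\ln\Big|\frac{\zeta}{\zeta-a}\Big|,\tag{15}$$

where $b(\zeta)=\hat\rho(p)+\hat\rho(1-p)-\hat\rho(1)$. Subtracting the constant $\hat\rho(1)$ is allowed because $l_al_{a'}$ decays at infinity.

By Eq. (14), $|b|\lesssim j^\epsilon\varpi(\zeta)$, where $\varpi=|\zeta|^\epsilon$ for $|\zeta|\le1$ and $\varpi=|\zeta|^{1/2}$ otherwise. In particular there is no contact term at $\zeta=0$. Therefore

$$j^{-\epsilon}|\Theta|\lesssim\varpi(a)\Big|\ln\Big|1-\frac{a'}a\Big|\Big|+(a\leftrightarrow a')+\int\frac{d^2\zeta\;\varpi(\zeta)\,|a||a'|}{|\zeta|^2|\zeta-a||\zeta-a'|}.\tag{16}$$

The measure in Eq. (13) is proportional to $d\mu(a)d\mu(a')$, with $d\mu=d^2a/(|a|^2|1-4a|)$. The integral $\int d\mu(a')\ln^2|1-a'/a|$ is $O((1+|\ln|a||)^3)$ for $|a|\le1$ and $O(1/|a|)$ for $|a|\ge1$. So the first two terms of Eq. (16) are square integrable. The squared norm of the third is

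$$\int d^2\zeta\,d^2\zeta'\,\frac{\varpi(\zeta)\varpi(\zeta')}{|\zeta|^2|\zeta'|^2}\left[\int\frac{d^2a}{|1-4a||\zeta-a||\zeta'-a|}\right]^2.$$

By Eq. (10), the squared bracket is at most $|\zeta-\frac14|^{-1}|\zeta'-\frac14|^{-1}$ times logarithms. The function $\varpi|\zeta|^{-2}|\zeta-\frac14|^{-1}$ has integrable power singularities and decays as $|\zeta|^{-5/2}$, so this integral converges too. Eq. (11) follows.

The simple loop thus costs an arbitrarily small amount of smoothness. To treat a general diagram, we must show that some smoothness is left after each vertex. Call an operator $X$ from $n$ to $n'$ Pomerons *tame* if for every $s>0$ there is an $s'>0$ such that $X:\mathcal H^n_s\to\mathcal H^{n'}_{s'}$ is bounded. Products of tame operators are tame, and so is a tame operator acting in the presence of spectators.

Two conditions together imply that $X$ is tame:

(a) $X:\mathcal H_\epsilon^n\to\mathcal H_{-\epsilon}^{n'}$ is bounded for every $\epsilon>0$.

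(b) $X:\mathcal H_R^n\to\mathcal H_{1/8}^{n'}$ is bounded for some large $R$.

Indeed, interpolation maps the index $\theta R+(1-\theta)\epsilon$ to the index $\theta/8-(1-\theta)\epsilon$. One takes $\theta$ small, and then $\epsilon\ll\theta$.

Condition (a) holds for $V^\dagger$ and $P^\dagger$ by Eq. (11), and for $V$ and $P$ by duality. It holds for $K$ because $|\omega|\lesssim j^\epsilon$. It remains to check (b).

For $V^\dagger$ and $P^\dagger$, observe that a state in $\mathcal H_R$ is itself a bounded dipole density. The kernel of $(-\Delta)^{-7/8}$ is $O(d^{-1/4})$ and has gradient $O(d^{-5/4})$. Taking the difference in one dipole or in the other, and then the geometric mean, gives

$$|\langle\delta_x-\delta_z,\delta_u-\delta_w\rangle_{h_{1/8}}|\lesssim(d_{xz}d_{uw})^{1/16}D^{-3/8},\tag{17}$$

where $D$ is the least distance between $\{x,y,z\}$ and $\{u,v,w\}$.

The norm $\|V^\dagger\Phi\|_{1/8}^2$ contains four such factors. It is therefore bounded by the integral of $D^{-3/2}$ against two copies of the measure $M(x,y,z)(d_{xz}d_{zy})^{1/8}$ on triples of points. This measure is finite and rotation invariant, so each point is uniformly distributed. Bounding $D^{-3/2}$ by a sum over the nine pairs of points shows that the integral converges. The same estimate, without the $z,w$ integrals, proves (b) for $P^\dagger$. It also shows that the sources lie in $\mathcal H_{1/8}$.

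For $V$, $P$ and $K$ we work with amplitudes. Let $B_k$ have the norm $\max\sup|\mathcal D\phi|/d_{xy}^{3/2}$, where $\mathcal D$ runs over products of at most $k$ Möbius generators. Then

$$\mathcal H_R\subset B_4\subset B_3\subset\mathcal H_{1/8}.\tag{18}$$

The first inclusion holds because a smooth amplitude vanishes to second order at $x=y$, and the generators preserve this property. For large $R$, the $B_4$ norms of the normalized spherical harmonic basis of $\mathcal H_R$ are square summable. Bounded bilinear maps on $B_4$ therefore extend to $\mathcal H_R^2$.

For the last inclusion, use $\partial_x=(L_0-yL_{-1})/(x-y)$ in local coordinates, with $L_k=x^{k+1}\partial_x+y^{k+1}\partial_y$, and its analogues. They give $|\partial^k\phi|\lesssim d_{xy}^{3/2-k}$ for $k\le3$. The dyadic piece of $\phi$ with $d_{xy}\sim2^{-i}$ then has Sobolev norm $O(2^{-i(5/2-k)})$ in $H^k(S^2\times S^2)$. Interpolating to $k=9/4$ and summing over $i$ gives $\phi\in H^{9/4}$, which implies $\Phi\in\mathcal H_{1/8}$.

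The generators commute with $K$ and obey the Leibniz rule on $V$ and $P$, so only sizes need to be checked. For $P$ this is immediate. For $V$,

$$|V(\phi_1,\phi_2)|\lesssim d_{xy}^2\int_z(d_{xz}d_{zy})^{-1/2}\lesssim d_{xy}^2.$$

For $K$, in the region $d_{xz}\le d_{xy}/2$ use $|\phi(z,y)-\phi(x,y)|\lesssim d_{xz}d_{xy}^{1/2}$, and similarly near $y$. Elsewhere use $M\lesssim d_{xy}^2/d_{xz}^4$. Each region gives $O(d_{xy}^{3/2})$, so $K$ maps $B_4$ to $B_3$. This completes the check of (b). Hence $\Gamma$ and $\Gamma^\dagger$ are tame.

Next consider the propagator. For every $w$ we have $d_{xy}^{3/2}\lesssim M(x,y,w)^{3/4}$. The reverse inequality holds when $w$ is chosen at distance at least 1 from both $x$ and $y$. Positivity then shows that $e^{\tau K}$ has norm $O(e^{3\omega_0\tau/2})$ on $B_3$. On $\mathcal H_0$ its norm is $e^{\omega_0\tau}$. Eq. (18) and interpolation give

$$\|e^{\tau K}\Phi\|_{\theta/8}\lesssim e^{(1+\theta/2)\omega_0\tau}\|\Phi\|_{\theta R},\qquad0<\theta<1.\tag{19}$$

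At fixed vertex rapidities, any diagram is a finite product of vertices, permutations and propagators, taken between the two sources. We start in $\mathcal H_{1/8}$ and apply these factors in turn. Each lowers the index but leaves it positive, by an amount that does not depend on the rapidities. Taking $\theta$ small in each use of Eq. (19) gives Eq. (8). The remaining rapidity integrals run over a bounded region, and Result I is proved.

From now on $c=0$. An $L$-loop diagram has $n(t)\le L+1$. Unless all its splittings lie below the Higgs window and all its mergings above it, we have $n(t)\le L$ throughout one side of the window. By Eq. (8), the sum of these contributions is

$$O\Big(\alpha_s^{2L+2}\,e^{(L+1)\omega_0Y-\omega_0\min(Y_1,Y_2)+\epsilon Y}\Big)=o(\xi^{L+1}).\tag{20}$$

What remains are the large loops. They consist of two ordered binary trees $\mathsf T,\mathsf T'$ with $n=L+1$ leaves each, joined by a permutation $\pi$. Measure rapidity in each tree from its own source. Let $d\mathsf P_{\mathsf T}$ be the positive measure for the dipoles $X_i$ and rapidities $t_i$ at which the leaves are created. With only splittings kept in Eq. (6), and $\delta=0$,

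$$\alpha_s^{2n}\langle\Psi_n,\Psi_n'\rangle=n!\sum_{\mathsf T,\mathsf T',\pi}\int d\mathsf P_{\mathsf T}\,d\mathsf P'_{\mathsf T'}\prod_{i=1}^nG_{Y-t_i-t'_{\pi i}}(X_i|X'_{\pi i}),\tag{21}$$

where $t_i\le Y_1$ and $t_i'\le Y_2$. For $\delta>0$, the propagator that carries the Higgs is shortened by $\delta$. There are at most $4^n$ trees on each side.

To control Eq. (21), we use the Möbius invariant kernel

$$g=\eta^{1/2},\qquad\eta=\frac{d_{xy}d_{uv}}{(d_{xu}d_{xv}d_{yu}d_{yv})^{1/2}}.\tag{22}$$

Ptolemy's inequality gives $2\sinh(\ell/2)\le\eta$, so $\ell^2\lesssim g$.

The kernel $g$ is positive definite. To see this, replace $d^2$ by $d^2+\vartheta$ in the four distances between the two dipoles. Up to a constant, $-\ln(d^2+\vartheta)$ is a power series with positive coefficients in the scalar product of the two points, so it is positive definite. The regularized $g$ is the exponential of a sum of such kernels, times a positive factor for each dipole. It is therefore positive definite, and it increases to $g$ as $\vartheta\to0$.

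The same regularization preserves $\ell^2\lesssim g$, by Ptolemy's inequality in $\mathbb R^4$. It follows that scalar products of positive densities equal the ordinary integrals, as in Eq. (21), whenever the corresponding integrals of $g$ converge. That convergence is shown below. In every case the scalar products bound the ordinary integrals from above, by Fatou's lemma.

The first estimate we need for $g$ is

$$\Sigma[g,g]\lesssim(1+\ell)\,g.\tag{23}$$

Put $(x,y)=(0,\infty)$ and $dm=d^2z/|z|^2$. Substitution in Eq. (12) gives

$$\frac{\Sigma[g,g]}g=\int\frac{dm(w)}{(2\pi)^2}\Big|\frac w{w-u}-\frac w{w-v}\Big|^{3/2}\int dm(z)\Big|\frac{zw}{(z-w)^2}\Big|^{1/4}\Big|\frac z{z-u}\Big|^{1/4}\Big|\frac v{z-v}\Big|^{1/4}.$$

The measure $dm$ is invariant under complex rescaling, and each factor in the inner integral is a rescaling of a fixed function. The first is in $L^1\cap L^3$, and the other two are in $L^\infty+L^3$. Hölder's inequality bounds the inner integral uniformly.

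In the outer integral, $w/(w-u)$ differs from the indicator of $|w|>|u|$ by a rescaling of a fixed $L^{3/2}$ function. The indicators for $u$ and $v$ differ on an annulus of measure $2\pi\ell$. This proves Eq. (23).

The second estimate shows that evolution compensates the factor $1+\ell$. Put $\kappa=7\omega_0/8$ and $\mathcal R_n=\int_0^\infty dt\,e^{-n\kappa t}e^{tK}$. Then, uniformly in $n\ge2$,

$$e^{tK}g\le e^{3\omega_0t/2}g,\qquad\mathcal R_n[(1+\ell)g]\lesssim g.\tag{24}$$

As a function of $(x,y)$, $g$ is a constant times the geometric mean of the eigenfunctions $M(x,y,u)^{1/4}$ and $M(x,y,v)^{1/4}$. Let $q_u,q_v$ be the ratios of these functions on a daughter dipole to their values on the parent. The identity $2\sqrt{q_uq_v}=q_u+q_v-(\sqrt{q_u}-\sqrt{q_v})^2$ gives

$$Kg=\Big(\frac32\omega_0-Q\Big)g,\qquad Q=\int\frac{d^2z}{4\pi}M\sum_{\rm daughters}(\sqrt{q_u}-\sqrt{q_v})^2\ge0.$$

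Take $(u,v)=(0,\infty)$ and $|x|\le|y|$. For the daughter $(xz)$,

$$\sqrt{q_u}-\sqrt{q_v}=\Big(\frac{|x-z||y|}{|x-y||z|}\Big)^{1/4}\Big(1-\Big|\frac zy\Big|^{1/4}\Big).$$

On the annulus $2|x|\le|z|\le|y|/2$ this is bounded below by a positive constant, and $M\gtrsim|z|^{-2}$. Hence $Q\gtrsim\ell-\ln4$. Since $n\kappa-3\omega_0/2\ge\omega_0/4$, we obtain $(n\kappa-K)g\gtrsim(1+\ell)g$. Integrating these inequalities against the positive semigroup gives Eq. (24). Here Dynkin's formula is used as an inequality, which is valid because $g\ge0$.

The third estimate concerns the propagator. Let

$$\Xi(xy|uv)=\int d^2w\,[M(x,y,w)M(u,v,w)]^{1/2}.$$

With $(x,y)=(0,\infty)$, Eq. (10) gives $\Xi\lesssim\min(1,\eta)(1+|\ln\eta|)\lesssim g$. The $w$ integral in Eq. (3) is bounded in modulus by $\Xi$, and equals $\Xi$ at $J=\nu=0$. Use the saddle point for $\tau\ge1$, and $f\lesssim\alpha_s^2g$ with Eq. (24) for $\tau\le1$. This gives

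$$G_\tau\lesssim\alpha_s^2e^{\omega_0\tau}(1+\tau)^{-3/2}g,\qquad\frac{G_\tau}{\alpha_s^2e^{\omega_0\tau}\tau^{-3/2}}\to\mathrm{const}\cdot\Xi\quad(\tau\to\infty).\tag{25}$$

Consequently, for large $Y$,

$$\frac{G_{Y-t-t'}}\xi\lesssim e^{-\kappa(t+t')}g,\qquad\frac{G_{Y-t-t'}}\xi\to e^{-\omega_0(t+t')}\frac{\Xi}{\int\rho\rho'\,\Xi}.\tag{26}$$

Now divide Eq. (21) by $\xi^n$, insert the majorant from Eq. (26), and extend all rapidity integrals to infinity. Because $g$ is positive definite, the Cauchy–Schwarz inequality bounds the term $(\mathsf T,\mathsf T',\pi)$ by the geometric mean of two diagrams. In each of them a tree is joined to its own mirror image.

These mirror diagrams are nested loops. They include the symmetric diagrams of ref. [5], and like those they obey a closed recursion. If $\mathsf T$ has $n$ leaves and branches $\mathsf T_1,\mathsf T_2$, their kernels satisfy

$$g_{\mathsf T}=\mathcal R_n\mathcal R_n'\,\Sigma[g_{\mathsf T_1},g_{\mathsf T_2}],\qquad g_{\rm leaf}=g,\tag{27}$$

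where $\mathcal R_n'$ acts on $(uv)$. Eqs. (23) and (24) give $g_{\mathsf T}\le C^{n-1}g$ by induction, and $g$ is integrable against the sources. Every term of Eq. (21) is thus at most $(C\xi)^n$, whatever its topology.

Dominated convergence now shows that Eq. (21), divided by $\xi^n$, has a limit $m_n$. Counting trees and permutations gives $m_n\le C^n(n!)^2$. The Higgs window multiplies each limit by $e^{-\omega_0\delta}$, and this factor cancels against $A_0$. Together with Eq. (20), this proves the asymptotic formula in Eq. (9).

The limit is explicit, because $\Xi$ factorizes. Define

$$U_1(x,y;w)=M(x,y,w)^{1/2},\qquad U_n=(n\omega_0-K)^{-1}\sum_{i=1}^{n-1}V(U_i,U_{n-i}),$$

and let $\beta_n(w_1,\dots,w_n)=\mathrm{Sym}\int\rho\,U_n$, with $\beta_n'$ defined from $\rho'$. Then

$$m_n=(n!)^2\,\frac{\int d^2w_1\cdots d^2w_n\,\beta_n\beta_n'}{\big(\int d^2w\,\beta_1\beta_1'\big)^n}.\tag{28}$$

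This is the exact form of the picture of non-interacting Pomerons with renormalized vertices [5,15]. The vertices are the functions $\beta_n$.

It remains to identify the $m_n$ as moments. Take two independent dipole cascades [11], each evolved over $Y/2$, and let $F\ge0$ be the sum of $f$ over all pairs with one dipole from each. Expand $\mathbb E F^n$ according to which dipoles are repeated. The term without repetitions is Eq. (21).

Any other term has at most $n-1$ distinct dipoles on one side, and the repetitions are produced by $P^\dagger$. Since $P^\dagger$ is tame, the proof of Eq. (8) bounds such a term by $C\alpha_s^{2n}e^{(n-1/2)\omega_0Y+\epsilon Y}$. Hence $\mathbb E(F/\xi)^n\to m_n$.

The factorial bound gives Carleman's condition, $\sum_nm_n^{-1/2n}=\infty$. So the $m_n$ are the moments of a unique distribution on $[0,\infty)$ [18], which we take as the law of $W$. Since $m_1=1$, Jensen's inequality gives $m_n\ge1$.

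The survival probability can now be summed. The Borel transform of the series is

$$\mathcal B(t)=\sum_{L\ge0}\frac{(-t)^Lm_{L+1}}{(L!)^2}=\mathbb E\big[W J_0(2\sqrt{tW})\big],$$

where $J_0$ is the Bessel function. The sum converges for small $|t|$. The moment bound gives $\mathbb E[We^{\epsilon\sqrt W}]<\infty$ for small $\epsilon$, and $|J_0(z)|\le e^{|\mathrm{Im}z|}$. So $\mathcal B$ is analytic near the whole positive axis and is bounded by 1 on it. The Borel sum is

$$\langle|S^2_{\rm enh}|\rangle=\int_0^\infty dt\,e^{-t}\mathcal B(\xi t)=\mathbb E\big[We^{-\xi W}\big],\tag{29}$$

which completes the proof of Result II.

Eq. (29) equals 1 at $\xi=0$, and is strictly decreasing and completely monotone in $\xi$. It depends on the energy only through $\xi$, and it depends neither on the rapidity of the Higgs nor on $\delta$. Jensen's inequality and $xe^{-x}\le1/e$ give

$$e^{-m_2\xi}\le\langle|S^2_{\rm enh}|\rangle\le\frac1{e\,\xi}.\tag{30}$$

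Dominated convergence gives, in addition, $\xi\langle|S^2_{\rm enh}|\rangle\to0$ as $\xi\to\infty$. For any sources, Eq. (29) is below 1% once $\xi>37$. Its square, the ratio of cross sections, is below 1% once $\xi>3.7$.

The symmetric diagrams of ref. [5] occur only at $L=2^N-1$. Their exponent $2^N\omega_0$ is confirmed, but every large loop at the same order shares it, and all the other orders are needed in Eq. (29). This growth is already produced by the planar vertex, as Braun found at one loop [8], and does not require the non-planar one.

Result II holds at each fixed $L$, and we have not shown that its error is uniform in $L$. Eq. (29) is the sum of the leading terms of all orders. These are the terms that survive when $\alpha_s\to0$ and $Y\to\infty$ at fixed $\xi$. We do not construct the calculus non-perturbatively, and we do not settle its behaviour at fixed $\alpha_s$ deep in the saturation region [16]. The calculation is at leading logarithmic accuracy with onium sources, so it gives no number for protons at the LHC.

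In summary, all diagrams of the BFKL Pomeron calculus are finite, for planar and non-planar vertices and for any number of loops. Their energy growth is bounded by the number of Pomerons present at each rapidity. For the planar vertex, the complete $L$-loop amplitude is asymptotic to its large loop part, with the coefficient given by Eq. (28). Every large loop is bounded by nested mirror diagrams, which gives a factorial bound and makes the series of leading terms Borel summable. Its sum is a positive survival probability that decreases with energy and falls faster than the inverse of the bare amplitude.
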